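\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\sharpP}{\#\mathsf{P}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\ModEXP}{\mathsf{Mod}_3\mathsf{EXP}}
\newcommand{\lra}{\leftrightarrow}

\title[A chess piece that is hard to count]{A chess piece whose nonattacking configurations \\ are hard to count}
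\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $q$-Queens Problem is intractable on the empty square board, for a fixed piece. Given a nondeterministic polynomial-time machine with unary input and an odd number $r$, we construct a rider such that the number of accepting computations modulo $r$ can be recovered in polynomial time from the numbers of ways to place $2n-2$ nonattacking copies of the rider on an $n\times n$ board.

As a consequence, there is a single rider for which these numbers cannot be computed in time polynomial in $n$ unless $\EXP=\ModEXP$. We also show that the problem is $\sharpP$-complete when the rider is part of the input.

The proofs use the billiards-like dynamical system of Hanusa and Mahankali with more than two moves. Each periodic trajectory of the bishop stores one bit, and the antipode maps of the other moves impose implications between the bits.
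\end{abstract}

\subjclass[2020]{Primary 05A15, 68Q17; Secondary 00A08, 37B51, 37C83.}

\keywords{Nonattacking chess pieces, fairy chess, riders, chess billiards, counting complexity, Wang tiles}

\maketitle

\section{Introduction}

After more than a century and a half of work on the $n$-Queens Problem, nobody knows how to count its solutions in time polynomial in $n$. Chaiken, Hanusa, and Zaslavsky \cite{CHZ1,CHZ2} made it one case of the \emph{$q$-Queens Problem}, which asks for the number $u_\bbP(q;n)$ of nonattacking configurations of $q$ copies of an arbitrary rider $\bbP$. They proved that $u_\bbP(q;n)$ is a quasipolynomial in $n$ for each fixed $q$. For riders with two moves, Hanusa and Mahankali \cite{HM} bounded the period of this quasipolynomial by means of a dynamical system on the boundary of the board. These results describe one value of $q$ at a time, whereas in the original problem $q$ grows with $n$. One would like a formula for that range which is an answer in the sense of Wilf \cite{Wilf,Pak}, meaning that it can be evaluated in time polynomial in $n$. The rook and the bishop have such formulas.

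In this paper we show that riders in general do not, unless two complexity classes coincide. Our main result, Theorem~\ref{thm:main}, says that the sequences
\[u_\bbP(2n-2;n),\qquad n=1,2,3,\ldots,\]
for the ordinary $n\times n$ board are universal modulo odd numbers. For every counting function $f$ in Valiant's class $\sharpP_1$ and every odd $r$, there is a rider $\bbP$ from whose sequence $f(k)$ can be computed modulo $r$ in time polynomial in $k$. Corollary~\ref{cor:main} then gives one rider whose sequence cannot be computed in polynomial time, or even in time $2^{(\log n)^{O(1)}}$, unless $\EXP=\ModEXP$. That equality is the exponential-time analogue of $\mathsf{P}=\mathsf{Mod}_3\mathsf{P}$.

The earlier hardness theorems for chess pieces that we know of all write the instance on the board. Gent, Jefferson, and Nightingale \cite{GJN} proved that counting the completions of a partial placement of queens is $\sharpP$-complete. Langlois-R\'emillard and M\"u{\ss}ig \cite{LM} proved the same for maximum placements of rooks or queens on polyominoes. Liu and Meng \cite{LiuMeng} proved it for perfect matchings of monotone graphs, which are the full rook placements on skew Ferrers boards. In our setting the piece is fixed, the board is an empty square, and the only input is its size.

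Few counting problems are known to be hard when the input is a single number. Valiant \cite{Valiant} began their study. Later examples count periodic tilings \cite{JV} and models of a first-order sentence \cite{BVGS}. The closest in spirit to our result is the theorem of Garrabrant and Pak \cite{GP} that the permutations avoiding a certain finite set of patterns cannot be counted in polynomial time unless $\EXP=\oplus\EXP$. As in that theorem, our hard object is built for the purpose. It has a very large number of moves, and we prove nothing about the queen herself.

The proof comes from a question of Hanusa and Mahankali \cite[Question~7.9]{HM}, who asked whether their dynamical system makes sense with more than two moves. For two moves the system is a circle homeomorphism \cite{NT}. For the bishop on the square, the trajectories that miss the corners are rectangles, and a configuration of $2n-2$ bishops selects a pair of opposite vertices from each rectangle. It therefore stores one bit for each integer $t$ between $0$ and $N=n-1$. An additional move imposes implications between these bits, along a map that multiplies either $t$ or $N-t$ by a fixed fraction. We combine maps of the two kinds into a translation, which turns some of the bits into a function on residues modulo a large number $M$. Multiplication by $2$ and by $3$ arranges these residues in two-dimensional tori, on which we draw computations with Wang tiles. A computation learns its input by reading the binary expansion of $1/M$.

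We borrow three ideas. Recording the state of a process in the prime factors of an integer, and changing it by multiplying by fractions, is the principle of Conway's \textsc{Fractran} \cite{Conway}. Small posets whose counts vanish modulo a chosen number are a familiar device in counting complexity; see \cite{BW,DP}. The encoding of computations by tiles is classical \cite{vEB}.

Section~\ref{sec:background} collects the definitions we need. In Section~\ref{sec:bishops} we convert configurations into labelings of a directed graph and prove $\sharpP$-completeness for a variable piece. Section~\ref{sec:gadgets} builds the gadgets, and Section~\ref{sec:rider} uses them to construct a rider that counts tilings. We prove the main theorem in Section~\ref{sec:computations} and list open problems in Section~\ref{sec:open}.

\section{Background}\label{sec:background}

A \emph{rider} $\bbP$ is given by a finite set of pairwise nonparallel \emph{basic moves} $(c,d)\in\bbZ^2$ with $\gcd(c,d)=1$. Two pieces \emph{attack} each other if their positions differ by an integer multiple of a basic move. The \emph{bishop} has the basic moves $(1,1)$ and $(1,-1)$. We write $n=N+1$ and take the $n\times n$ board to be $\{0,1,\ldots,N\}^2$. Then $u_\bbP(q;n)$ is the number of $q$-element subsets of the board in which no two pieces attack.

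The outer cells of the board lie on the boundary of the square $[0,N]^2$. The \emph{antipode map} of a move exchanges the two ends of each chord of this square that is parallel to the move. A \emph{trajectory} of a two-move rider is obtained by applying its two antipode maps alternately \cite[Section~4]{HM}.

A function $f$ on the positive integers belongs to $\sharpP_1$ if $f(k)$ is the number of accepting computations of a nondeterministic polynomial-time Turing machine on the input $1^k$. For every rider, $u_\bbP(2n-2;n)$ is such a function of $n$. The class $\EXP$ consists of the languages decidable in time $2^{|x|^{O(1)}}$. A language is in $\ModEXP$ if some nondeterministic machine with this running time has a number of accepting computations not divisible by $3$ exactly on the words $x$ of the language. Hardness is always meant with respect to polynomial-time Turing reductions.

We write $\|x\|$ for the distance from $x$ to the nearest integer.

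\section{Bishops and antipode maps}\label{sec:bishops}

We begin with a classical description of the largest configurations of bishops; see \cite{YY}. For $0<t<N$, the bishop's trajectory through $(t,0)$ has four points, which form a \emph{horizontal pair} $\{(t,0),(N-t,N)\}$ and a \emph{vertical pair} $\{(0,t),(N,N-t)\}$.

\begin{lemma}\label{lem:bishops}
Let $N\geq1$. A set of $2N$ bishops is nonattacking if and only if it consists of one end of each long diagonal together with, for each $0<t<N$, either the horizontal pair or the vertical pair of $t$.
\end{lemma}

\begin{proof}
Such sets are clearly nonattacking. Conversely, take $2N$ nonattacking bishops. There are $2N+1$ lines $x+y=j$, and those with $j=0$ and $j=2N$ are single cells that attack each other. So exactly one of these two cells is occupied, and every other line $x+y=j$ holds a bishop.

Let $0<t<N$, and suppose that the bishops with $x+y<t$ or $x+y>2N-t$ occupy all the lines $x-y=j$ with $|j|<t$. This is true for $t=1$. The two bishops with $x+y=t$ and $x+y=2N-t$ satisfy $|x-y|\leq t$, so one has $x-y=t$ and the other has $x-y=-t$. They form one of the two pairs of $t$, and the induction continues. The last bishop has $x+y=N$ and $x-y=\pm N$.
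\end{proof}

We record such a configuration by its two corner pieces and by the bits $X(1),\ldots,X(N-1)$, where $X(t)=1$ if the horizontal pair of $t$ is chosen and $X(t)=0$ otherwise.

\begin{definition}
Let $c$ and $d$ be distinct, relatively prime, positive integers. We call the move $(c,-d)$ the \emph{left rule} $c\to d$ and the move $(c,d)$ the \emph{right rule} $c\to d$. A left or right \emph{link} $c\lra d$ consists of the two rules $c\to d$ and $d\to c$ of that kind.

Suppose that the basic moves of $\bbP$ are those of the bishop and some rules. The directed graph $\Gamma_\bbP(N)$ has vertices $1,\ldots,N-1$ and the arcs
\[cy\to dy\quad\text{for a left rule }c\to d,\qquad N-cy\to N-dy\quad\text{for a right rule }c\to d,\]
where $y$ runs over the positive integers with $cy<N$ and $dy<N$.
\end{definition}

A \emph{monotone labeling} of a directed graph is a function $X$ from its vertices to $\{0,1\}$ with $X(u)\leq X(v)$ for every arc $u\to v$. The number of monotone labelings is positive, and it is multiplicative over connected components.

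\begin{proposition}\label{prop:digraph}
Suppose that $\max(c,d)$ does not divide $N$ for any rule $c\to d$ of $\bbP$. Then $u_\bbP(2N;N+1)$ is four times the number of monotone labelings of $\Gamma_\bbP(N)$.
\end{proposition}

\begin{proof}
We determine which configurations of Lemma~\ref{lem:bishops} remain nonattacking when a move $(c,\pm d)$ is added. Two pieces on the same side of the square do not attack along this move. If two pieces on opposite sides differ by $y(c,\pm d)$, then $|y|\max(c,d)=N$, which is excluded. A corner and any other boundary point lie on the same side or on opposite sides, so the four choices of corner pieces are unrestricted.

The remaining attacks are between adjacent sides. Along $(c,-d)$, the point $(cy,0)$ attacks $(0,dy)$, and $(N-cy,N)$ attacks $(N,N-dy)$. Each of these attacks occurs exactly when $X(cy)=1$ and $X(dy)=0$. Along $(c,d)$, the point $(N-cy,0)$ attacks $(N,dy)$, and $(cy,N)$ attacks $(0,N-dy)$. Each occurs exactly when $X(N-cy)=1$ and $X(N-dy)=0$.
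\end{proof}

Thus the arcs of $\Gamma_\bbP(N)$ are the antipode maps of the extra moves, restricted to lattice points and viewed as maps between trajectories of the bishop.

\begin{example}
Add the move $(1,-2)$ to the bishop and let $N=7$. The graph consists of the paths $1\to2\to4$ and $3\to6$ and the isolated vertex $5$. There are $4\cdot(4\cdot3\cdot2)=96$ ways to place $14$ of these pieces on the $8\times8$ board, against $256$ ways for the bishop.
\end{example}

If the piece may depend on the instance, hardness follows at once.

\begin{theorem}\label{thm:variable}
Computing $u_\bbP(2n-2;n)$ from $\bbP$ and $n$, both given in unary, is $\sharpP$-complete.
\end{theorem}

\begin{proof}
Membership is clear. Provan and Ball \cite{PB} proved that counting the antichains of a finite poset, or equivalently its upper sets, is $\sharpP$-complete. Given a poset with $k$ elements, use the prime number theorem to find a prime $N=O(k^2)$ and distinct primes $t_v\in(N/2,N)$, one for each element $v$. Give the bishop the left rule $t_v\to t_w$ for each relation $v<w$. This rule produces the single arc $t_v\to t_w$. By Proposition~\ref{prop:digraph}, $u_\bbP(2N;N+1)$ is $2^{N+1-k}$ times the number of upper sets.
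\end{proof}

\section{Gadgets}\label{sec:gadgets}

Implications are very weak constraints, but modulo an integer $R\geq2$ they can express any condition.

\begin{lemma}\label{lem:gadget}
Let $I$ be a finite set and let $h:\{0,1\}^I\to\bbZ/R\bbZ$. There is a finite loopless directed graph, with $I$ among its vertices, in which the number of monotone labelings extending $a\in\{0,1\}^I$ is congruent to $h(a)$ for every $a$.
\end{lemma}

\begin{proof}
A directed path with $R-1$ vertices has $R$ monotone labelings. Add arcs from each vertex of a set $B$ to the first vertex of the path. Now the path has one labeling if some vertex of $B$ has label $1$, and $R$ labelings otherwise. Modulo $R$, this imposes the clause that some vertex of $B$ has label $1$. Reversing all the arcs imposes the clause that some vertex of $B$ has label $0$.

Using both clauses with $B=\{v,\bar v\}$ forces a new vertex $\bar v$ to have the label opposite to that of $v$. So we can impose any clause, and hence any Boolean condition, on a set of vertices. Represent $h(a)$ in $\{0,\ldots,R-1\}$, add $R$ vertices whose labels are read as the binary digits of an integer $j$, and impose the condition $j<h(a)$.
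\end{proof}

We also need a gadget that can tell which of several optional equalities are in force.

\begin{lemma}\label{lem:switch}
Let $F$ and $J$ be finite sets, and let $h(a,A)\in\bbZ/R\bbZ$ be given for $a\in\{0,1\}^F$ and $A\subseteq J$. There is a finite loopless directed graph $Q$ with distinct vertices $T_g$ for $g\in F$ and $V_i,V_i'$ for $i\in J$ that has the following property. For all $a$ and $A$, the number of monotone labelings $X$ of $Q$ with
\[X(T_g)=a_g\ \text{ for all } g\in F\qquad\text{and}\qquad X(V_i)=X(V_i')\ \text{ for all } i\in A\]
is congruent to $h(a,A)$ modulo $R$.
\end{lemma}

\begin{proof}
By M\"obius inversion there is a function $h_0$ with $\sum_{Z\subseteq J\setminus A}h_0(a,Z)=h(a,A)$ for all $a$ and $A$. Apply Lemma~\ref{lem:gadget} to the function that vanishes unless every $V_i'$ has label $1$, and that otherwise equals $h_0(a,Z)$, where $Z$ is the set of $i$ for which $V_i$ has label $0$.
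\end{proof}

\section{A rider that counts tilings}\label{sec:rider}

\subsection{Tilings of residues}

A \emph{tile set} is a finite set $\calT$ of unit squares with colored sides. One color is white, and exactly one tile, the \emph{blank}, is white on all four sides. A nonblank tile may carry a \emph{claim}, which is an element $\alpha$ of $\frac1{16}\bbZ/\bbZ$. We write $s$ for the number of nonblank tiles.

A \emph{system of windows} assigns to each claim $\alpha$ a finite union $W_\alpha\subseteq\bbR/\bbZ$ of arcs with rational endpoints such that
\begin{equation}\label{eq:windows}
\{x:\|x-\alpha\|\leq\tfrac1{32}\}\subseteq W_\alpha\subseteq\{x:\|x-\alpha\|\leq\tfrac18\}.
\end{equation}

\begin{definition}
Fix a tile set, a system of windows, and an integer $K>1$. Let $M$ be a multiple of $K$ that is prime to $30$. A \emph{site} is a residue modulo $M$ that is prime to $K$. An \emph{$M$-tiling} is a map $\tau$ from the sites to the tiles satisfying the following conditions at every site $y$.
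\begin{enumerate}
\item[(T1)] The east color of $\tau(y)$ is the west color of $\tau(2y)$, and the north color of $\tau(y)$ is the south color of $\tau(3y)$.
\item[(T2)] If $\tau(y)$ is not blank, then $\tau(5^iy)$ is blank for $1\leq i\leq s$.
\item[(T3)] If $\tau(y)$ carries the claim $\alpha$, then $y/M\in W_\alpha$.
\end{enumerate}
\end{definition}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:simulation}
Let $\calT$ be a tile set and let $R\geq3$ be odd. There are a rider $\bbP$, a system of windows, and positive integers $H$, $K$, and $L$, with $K>1$ prime to $30$ and $L$ divisible by $30$, that have the following property. Let $m\equiv1\pmod L$ be positive, and put $M=Km$ and $N=HM$. Then the number of $M$-tilings can be computed modulo $R$ from $m$ and $u_\bbP(2N;N+1)$ in time polynomial in $m$.
\end{theorem}

Condition (T2) leaves room to store a tiling with one bit per site. Number the nonblank tiles from $1$ to $s$. If $\tau$ satisfies (T2), let $\xi(5^iy)=1$ whenever $\tau(y)$ is tile number $j$ and $1\leq i\leq j$, and let $\xi$ vanish elsewhere. We recover $\tau$ from $\xi$ as follows. The tile at $y$ is blank unless $\xi(y)=0$ and $\xi(5y)=1$, and in that case its number is the length of the run of ones in $\xi(5y),\xi(5^2y),\ldots$. In this way the $M$-tilings correspond bijectively to the functions $\xi$ that have no run of more than $s$ ones and whose decoding satisfies (T1)--(T3).

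Put
\[F=\{5^i,\ 2\cdot5^i,\ 3\cdot5^i: 0\leq i\leq2s+1\}.\]
The \emph{pattern} of $\xi$ at $y$ is $(\xi(gy))_{g\in F}$. Call a pattern \emph{legal} if it shows no run of more than $s$ ones and the tiles decoded from it satisfy (T1) and (T2) at $y$. A legal pattern determines the tile at $y$, and hence its claim, if there is one.

\subsection{The rider}

Let $J=\{0,1,\ldots,65\}$. For a pattern $a\in\{0,1\}^F$ and a set $A\subseteq J$, define $h(a,A)$ as follows. If $A=\{i,i+1,\ldots,65\}$ with $1\leq i\leq 65$, then $h(a,A)=1$ when $a$ is legal and either has no claim or has a claim $\alpha$ with $\|i/64-\alpha\|\leq1/16$; otherwise $h(a,A)=0$. For every other set $A$, including $J$ and the empty set, $h(a,A)=1$. Let $Q$ be the graph that Lemma~\ref{lem:switch} provides for $h$.

Choose a set $S$ of distinct primes, all at least $7$, which we call \emph{tokens}. There is one token for each vertex $v$ of $Q$, one for each $g\in F$, one for each $i\in J$, and five more, named $\varepsilon_0,\varepsilon_1,\varepsilon_2,\omega,\omega'$. The \emph{weight} of a positive integer is the number of its prime factors in $S$, counted with multiplicity. An integer of weight zero is \emph{clean}. Put $K=\prod_{p\in S}p^2$.

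By the Chinese remainder theorem there are arbitrarily large odd integers $E$ such that $E+j$ is $\varepsilon_j$ times a clean integer for $j=0,1,2$. Indeed, take $E+j\equiv\varepsilon_j\pmod{\varepsilon_j^2}$, and take $E\equiv1$ modulo $2$ and modulo every other token. Put $H=E(E+1)$. We fix such an $E>4\max(F\cup S)$ so large that the prime number theorem allows us to choose integers $c_v$ for the vertices $v$ of $Q$, $b_g$ for $g\in F$, and $d_i$ for $i\in J$ with
\begin{equation}\label{eq:sizes}
5<\frac H{c_v}<6,\qquad 3<\frac H{b_g}<4,\qquad 1+\frac i{64}<\beta_i:=\frac H{d_i}<1+\frac{i+1}{64},
\end{equation}
each being the product of its own token and its own prime greater than $E+2$. We call these integers \emph{codes}. Let $L$ be $30K(E+2)$ times the product of all the codes.

\begin{definition}\label{def:rider}
The rider $\bbP$ has the moves of the bishop and the following rules.
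\begin{enumerate}
\item[(R1)] The left links and the right links $E\lra E+2$ and $E+1\lra E+2$.
\item[(R2)] The left rule $c_u\to c_v$ for each arc $u\to v$ of $Q$.
\item[(R3)] The left links $b_g\lra c_{T_g}$ and $b_g\lra Eg$ for each $g\in F$.
\item[(R4)] The left links $d_i\lra c_{V_i}$ and $d_i\lra c_{V_i'}$ for each $i\in J$.
\item[(R5)] The left link $pc_v\lra\omega_p^2$ for each token $p$ and each vertex $v$ of $Q$, where $\omega_p=\omega$ if $p\neq\omega$ and $\omega_p=\omega'$ if $p=\omega$.
\end{enumerate}
\end{definition}

The links (R1) will store the function $\xi$. The rules (R2) make a copy of $Q$ for each $y$, the links (R3) show it the pattern at $y$, and the links (R4) tell it the approximate value of $y/M$. The links (R5) make the unwanted part of the graph easy to count.

From now on let $m\equiv1\pmod L$, $M=Km$, and $N=HM$, and write $\Gamma=\Gamma_\bbP(N)$. The two entries of every rule are relatively prime, and the larger one does not divide $N$. For (R1) this is because $(E+2)/\varepsilon_2$ exceeds $1$ and is prime to $N$. For the other rules we have $b_g>Eg$ and $c_v>\omega_p^2$, so the larger entry is a multiple of a code, and the large prime in that code does not divide $N$. Hence Proposition~\ref{prop:digraph} applies.

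\subsection{The structure of the graph}

The \emph{store} is the set of vertices of $\Gamma$ of weight one whose token is $\varepsilon_0$, $\varepsilon_1$, or $\varepsilon_2$. For a clean positive integer $y$, the \emph{cell} of $y$ consists of those of the numbers $c_vy$, $b_gy$, and $d_iy$ that are less than $N$. The cells are disjoint from each other and from the store. The \emph{core} is the union of the store and the cells with $y<4M$.

\begin{lemma}\label{lem:core}
The core is a union of connected components of $\Gamma$. The number of monotone labelings of the rest of $\Gamma$ can be computed in time polynomial in $m$.
\end{lemma}

\begin{proof}
The square of every token divides $N$. So $t$ and $N-t$ are both clean, or both have weight one and the same token, or both have weight at least two. The two entries of each rule have equal positive weight. It follows that clean vertices are isolated, and that no arc joins a vertex of weight one to a vertex of larger weight.

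Consider the vertices of weight at least two. All arcs come in opposite pairs except those from (R2), so take an arc $c_uy\to c_vy$ between such vertices. Then $y$ is divisible by a token $p$, and (R5) links both $c_uy$ and $c_vy$ to the smaller number $\omega_p^2y/p$. Therefore every component among these vertices is strongly connected and has exactly two monotone labelings.

Now consider the vertices of weight one. Here (R5) produces no arcs, and the other rules produce arcs only from clean values of $y$. The arcs of (R1) lie in the store, those of (R2) and (R4) lie in cells, and those of (R3) lie in a cell or join a vertex $b_gy$ to the store. If $y\geq4M$, then by \eqref{eq:sizes} the cell of $y$ contains no vertex $b_gy$ or $d_iy$. Such a cell is attached to nothing else, and it has at most as many vertices as $Q$. The vertices of weight one outside the store and the cells are isolated.

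So every component outside the core is strongly connected or has bounded size, and we can count the labelings of each one.
\end{proof}

The links (R1) divide the store into connected \emph{classes}, and a monotone labeling is constant on each class. The next lemma is the place where left and right rules combine into a translation.

\begin{lemma}\label{lem:store}
Let $w$ and $w'$ be clean integers in the interval $[M,(E-1)M]$. Then $Ew$ and $Ew'$ are in the same class if and only if $w\equiv w'\pmod M$.
\end{lemma}

\begin{proof}
Put $z=EM-w$. Both $w$ and $z$ lie in $[M,(E-1)M]$, so $(E+2)w$ and $(E+2)z$ are less than $N=E(E+1)M$. Two left links followed by two right links give
\[Ew\lra(E+2)w\lra(E+1)w=N-(E+1)z\lra N-(E+2)z\lra N-Ez=E(w+M).\]
Since $K$ divides $M$, the integer $w+M$ is again clean. Repeating this step proves that the condition is sufficient.

For necessity, assign a residue modulo $M$ to each non-isolated vertex of the store. For clean $y$, give $Ey$, $(E+1)y$, and $(E+2)y$ the residue $y$, and give $N-(E+2)y$ the residue $-y$. This is unambiguous, because the token of a vertex determines which of $E$, $E+1$, and $E+2$ is involved, and because $E+2$ does not divide $N$. The left links preserve the residue. So do the right links, since
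\[N-Ey=E\big((E+1)M-y\big)\qquad\text{and}\qquad N-(E+1)y=(E+1)(EM-y)\]
both receive the residue $-y$.
\end{proof}

Call the classes that appear in Lemma~\ref{lem:store} \emph{principal}. They are in bijection with the sites.

\begin{proof}[Proof of Theorem~\ref{thm:simulation}]
By Proposition~\ref{prop:digraph} and Lemma~\ref{lem:core}, we can divide $u_\bbP(2N;N+1)$ by a known positive integer to obtain the number $Y$ of monotone labelings of the core. We evaluate $Y$ modulo $R$.

Fix a label for each class of the store. The labels of the principal classes form a function $\xi$ on the sites. The cells with $y<4M$ can now be labeled independently of one another. By \eqref{eq:sizes}, each contains all the vertices $c_vy$, and these form a copy of $Q$. The vertex $d_iy$ exists exactly when $i$ belongs to
\[A(y)=\{i\in J: y/M<\beta_i\},\]
and its only effect is to force equal labels on $V_i$ and $V_i'$ in this copy. The vertex $b_gy$, when it exists, forces $T_g$ to have the label of the store vertex $Egy$. It always exists when $y<3M$, and $\beta_{65}<3$. Lemma~\ref{lem:switch} gives the number of labelings of the cell in three cases.
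\begin{enumerate}
\item If $y/M<\beta_0$, then $A(y)=J$, and the number is $1$ modulo $R$.
\item If $y/M\geq\beta_{65}$, then $A(y)$ is empty. The number is congruent to $2^{e(y)}$, where $e(y)$ counts the $g\in F$ with $b_gy\geq N$.
\item If $\beta_{i-1}\leq y/M<\beta_i$ with $1\leq i\leq65$, then $A(y)=\{i,\ldots,65\}$. For every $g\in F$ we have $M<gy<3gM<(E-1)M$, so $Egy$ has the label $\xi(gy)$. Modulo $R$, the number is $1$ if the pattern of $\xi$ at $y$ is legal and its claim $\alpha$, if any, satisfies $\|i/64-\alpha\|\leq1/16$. Otherwise it is $0$.
\end{enumerate}

Let $W_\alpha$ be the set of $x\in\bbR/\bbZ$ such that $\|i/64-\alpha\|\leq1/16$ whenever $1\leq i\leq 65$ and $x$ has a lift in $[\beta_{i-1},\beta_i)$. These sets do not depend on $m$. Every $x$ has such a lift, because $\beta_{65}-\beta_0>1$, and a lift in $[\beta_{i-1},\beta_i)$ implies $\|x-i/64\|<1/64$. The inclusions \eqref{eq:windows} follow.

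Every site has a representative $y$ in case (3). The conditions in that case, taken over all $y$, therefore say precisely that $\xi$ encodes an $M$-tiling. Summing over the labels of the classes gives
\[Y\equiv2^\kappa\cdot(\text{number of $M$-tilings})\pmod R,\]
where $\kappa$ is the number of nonprincipal classes plus the sum of the $e(y)$ from case (2). We can compute $\kappa$ in polynomial time, and $2$ is invertible modulo $R$.
\end{proof}

\section{Tilings that count computations}\label{sec:computations}

\subsection{Islands}

In a tiling of $\bbZ^2$ with matching colors, or in an $M$-tiling, say that two neighboring tiles are \emph{joined} if their common side is not white. An \emph{island} is a connected component of the nonblank tiles under this relation. A \emph{corner tile} is a nonblank tile whose west and south sides are white. We use the standard tableau construction \cite{vEB} in the following form.

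\begin{lemma}\label{lem:tableau}
For every nondeterministic one-tape Turing machine $\calM$ there is a tile set with these properties.
\begin{enumerate}
\item Every island in $\bbZ^2$ occupies a product of two intervals, possibly infinite, and its white sides are exactly the sides on its boundary.
\item The finite islands, up to translation, correspond bijectively to the pairs consisting of a nonempty input word and an accepting computation of $\calM$ on that word. The first tiles of the bottom row display the letters of the word in order, and no other tile displays an input letter. The width and height are the space and time of the computation, up to additive constants.
\end{enumerate}
\end{lemma}

\begin{proof}
Each row of tiles performs one step. Horizontal sides carry tape symbols and, at the head, the state. Vertical sides carry the passage of the head between cells, together with its direction, and the tile at the head records the transition used. The bottom row writes an input word followed by empty cells, with the head on the first cell. The top row is allowed only above an accepting configuration in which every cell has held input or has been visited, and the tape symbols keep track of this. So the computation determines the island, and (2) holds once we have (1).

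For (1), make the outer sides of the border tiles white and all other sides nonwhite. Let each nonwhite vertical side also record whether the north side of its tile is white and whether the south side is white. Let each nonwhite horizontal side record the same information about the east and west sides. Then the tiles of a maximal joined horizontal run are all joined upward or none is. In the first case, the tiles above them form a maximal run over the same interval. The same holds downward, which gives (1).
\end{proof}

\subsection{Reading the modulus}

For an integer $M'\geq2$, put $\lambda=\lceil2\log_2M'\rceil$. For $0\leq i\leq\lambda$, let $\alpha_i$ be a claim nearest to $2^i/M'$, with ties broken by a fixed rule, and let $\delta_i$ be the $i$th binary digit of $M'$. The \emph{word of $M'$} is $(\delta_0,\alpha_0)\cdots(\delta_\lambda,\alpha_\lambda)$. Its letters come from a fixed finite alphabet.

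\begin{lemma}\label{lem:reading}
Fix a system of windows. For $0<y<M$, consider the condition
\begin{equation}\label{eq:reading}
2^iy/M\in W_{\alpha_i}\qquad\text{for }0\leq i\leq\lambda.
\end{equation}
It holds when $y=1$ and $M'=M$. In every other case in which it holds, $M'\leq M/2$.
\end{lemma}

\begin{proof}
We have $\|2^i/M'-\alpha_i\|\leq1/32$, so the first statement follows from \eqref{eq:windows}. Now assume \eqref{eq:reading} and put $\theta=y/M-1/M'$. Then $\|2^i\theta\|\leq1/8+1/32<1/4$ for $0\leq i\leq\lambda$. Since $\|2x\|=2\|x\|$ whenever $\|x\|\leq1/4$, we obtain $\|\theta\|<2^{-\lambda-2}\leq1/(4M'^2)$. If $\theta\neq0$, then $\|\theta\|\geq1/(MM')$, and so $M'<M/4$. If $\theta=0$, then $M=yM'$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $f\in\sharpP_1$ and let $r\geq3$ be odd. There are a rider $\bbP$ and an algorithm that computes $f(k)$ modulo $r$ in time polynomial in $k$, given access to the numbers $u_\bbP(2n-2;n)$ for the $n\times n$ board with $n\leq k^{O(1)}$.
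\end{theorem}

\begin{proof}
\emph{The machine.} For a constant $C$, put $\nu(M')=\lfloor M'^{1/C}\rfloor$. Let $\calM$ be a one-tape machine that rejects its input unless it is the word of some $M'\geq2$. On the word of $M'$, it computes $k=\nu(M')$ deterministically and then simulates the machine defining $f$ on $1^k$, so that it has exactly $f(k)$ accepting computations. By using a clock and sweeping the tape in a fixed pattern, we arrange that all computations on a given word take the same time and space. The first phase takes time polynomial in $\log M'$. So there is an integer $b\geq1$, depending on $f$ but not on $C$, such that the corresponding islands have width and height at most $k^b$ when $k$ is large. We take $C=7b+2$.

\smallskip
\emph{The tiles.} Start with the tile set of Lemma~\ref{lem:tableau} for $\calM$. A tile that displays the letter $(\delta,\alpha)$ carries the claim $\alpha$. Replace each nonblank tile by copies marked with the elements of $\bbZ/r^2\bbZ$, and append the mark to each of its nonwhite colors. For corner tiles, keep only the $r$ copies whose marks are divisible by $r$. Apply Theorem~\ref{thm:simulation} to this tile set with $R=r^2$, obtaining $\bbP$, $H$, $K$, $L$, and a system of windows.

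\smallskip
\emph{Counting islands.} Let $M=Km$ with $m\equiv1\pmod L$, and group the $M$-tilings by what remains when the marks are erased. The mark is constant on each island and plays no part in (T2) or (T3). An island can be marked in $r$ ways if it contains a corner tile, and in $r^2$ ways if it does not. Modulo $r^2$, the only contributions come from the blank tiling and from the tilings with a single island that contains a corner tile.

Take such a tiling, with a corner tile at the site $y$, and pull it back to $\bbZ^2$ by $(i,j)\mapsto2^i3^jy$. The island through the origin is a product of intervals whose lower left corner is the origin. If two of its points had the same image, their difference would be a period of the tiling that maps this island to itself. It would fix the corner, and so it would be zero. Thus the island injects into the set of sites and is finite. By Lemma~\ref{lem:tableau} it is an accepting computation on the word of some $M'$.

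Conversely, place such a computation with its corner at $y$ and leave all other sites blank. The result is a tiling of this kind exactly when the sites $2^i3^jy$ that it covers are distinct, (T2) holds, and \eqref{eq:reading} holds. Condition (T1) is then automatic, because the boundary of the island is white. These three requirements depend only on $M$, $M'$, and $y$. Let $a(M,M')$ be the number of sites $y$ that meet them. By Lemma~\ref{lem:reading}, the number of $M$-tilings is congruent modulo $r^2$ to
\begin{equation}\label{eq:count}
1+r\Big(a(M,M)\,f(\nu(M))+\sum_{2\leq M'\leq M/2}a(M,M')\,f(\nu(M'))\Big).
\end{equation}
All the coefficients here can be computed in time polynomial in $M$. Moreover, $a(M,M)=1$ provided that the island for $M$ fits at $y=1$.

\smallskip
\emph{Choosing the board.} Let $k$ be large, so that in particular $k^b\geq s$. Let $\Delta$ be the product of $L$ and all the positive differences between the numbers $2^i3^j5^l$ with $0\leq i,j,l\leq k^b$. Then $\log\Delta=O(k^{7b})$. By Chebyshev's estimate there is a prime $\pi=O(k^{7b})$ that does not divide $\Delta$, and we can find it by search. Since $(k+1)^C-k^C\geq k^{7b+1}>KL\pi$, there is an integer $m$ with
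\[m\equiv1\pmod L,\qquad m\equiv0\pmod\pi,\qquad k^C\leq Km<(k+1)^C.\]
Put $M=Km$. Then $\nu(M)=k$. The numbers $2^i3^j5^l$ above are distinct modulo $\pi$, and hence modulo $M$. So the island for $M$ covers distinct sites and satisfies (T2) at $y=1$, which gives $a(M,M)=1$. Finally, $M/2<k^C$ for large $k$, so $\nu(M')<k$ in every term of the sum in \eqref{eq:count}.

\smallskip
\emph{The algorithm.} Store the values of $f$ at the finitely many small $k$. For larger $k$, suppose that $f(1),\ldots,f(k-1)$ are known modulo $r$. Choose $M$ as above and ask for $u_\bbP(2n-2;n)$ at $n=HM+1=O(k^C)$. Theorem~\ref{thm:simulation} yields \eqref{eq:count} modulo $r^2$, and we solve for $f(k)$ modulo $r$. Doing this for each value up to $k$ in turn takes polynomial time.
\end{proof}

\begin{corollary}\label{cor:main}
There is a rider $\bbP$ with the following property. If $u_\bbP(2n-2;n)$ can be computed in time polynomial in $n$, or even in time $2^{(\log n)^{O(1)}}$, then $\EXP=\ModEXP$.
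\end{corollary}

\begin{proof}
Let $\Lambda$ be the set of binary words $x$ that encode a nondeterministic machine, an input, and a time bound written in binary, for which the number of computations accepting within the bound is not divisible by $3$. Every language in $\ModEXP$ reduces to $\Lambda$ in polynomial time. A universal machine reproduces these computations one for one in time $2^{O(|x|)}$. So if $f(k)$ denotes their number when $k$ has the binary expansion $1x$, then $f\in\sharpP_1$.

Take the rider of Theorem~\ref{thm:main} for this $f$ and $r=3$. Since $k<2^{|x|+1}$, the assumed algorithm decides whether $x\in\Lambda$ in time $2^{|x|^{O(1)}}$. Hence $\ModEXP\subseteq\EXP$, and the reverse inclusion is trivial.
\end{proof}

\begin{remark}
The rider of Corollary~\ref{cor:main} has the moves of the bishop, so for $n\geq2$ at most $2n-2$ copies of it fit on the board. For the values of $n$ used in the proof, Proposition~\ref{prop:digraph} shows that this maximum is attained, and a maximum configuration can be written down immediately by taking every bit equal to $0$. The difficulty lies entirely in counting.
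\end{remark}

\section{Open Questions}\label{sec:open}

\subsection{Familiar pieces}

Our rider needs several moves for every vertex of a large gadget. Both signs of slope are essential to the construction. With left rules alone, every component of $\Gamma_\bbP(N)$ has only $(\log N)^{O(1)}$ vertices, so the count in Proposition~\ref{prop:digraph} can be found in time $2^{(\log N)^{O(1)}}$.

\begin{question}
What is the least number of moves for which the conclusion of Corollary~\ref{cor:main} holds? Is there such a rider with only four moves?
\end{question}

\begin{question}
Is computing $u_\bbP(q;n)$ hard for the queen or for the nightrider?
\end{question}

\subsection{Exact counting}

Theorem~\ref{thm:main} recovers $f$ only modulo a fixed odd number. The modulus is fixed because the gadget is, and it is odd because of the factor $2^\kappa$ in the proof of Theorem~\ref{thm:simulation}.

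\begin{question}
Is there a rider for which $u_\bbP(2n-2;n)$ is $\sharpP_1$-complete? Does Theorem~\ref{thm:main} hold for even $r$?
\end{question}

\subsection{Existence of configurations}

When $\max(c,d)$ divides $N$, a move also joins opposite sides of the board. It then forbids certain pairs of bits from being both $0$ or both $1$, and there may be no configuration of $2n-2$ pieces at all.

\begin{question}
Is there an algorithm that decides, given a rider and an arithmetic progression, whether $u_\bbP(2n-2;n)>0$ for every $n$ in the progression?
\end{question}

\end{document}
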